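# A short proof of the Prandtl expansion for inhomogeneous incompressible MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Xie justified the Prandtl expansion, with error $O(\sqrt\varepsilon)$ in $L^\infty$, for two-dimensional MHD with variable density and a nondegenerate tangential magnetic field. We deduce their theorem from one $L^2$ energy estimate and the smoothing of a fixed Stokes operator. The error equations are never differentiated, and neither the pressure nor any derivative of the viscous density is estimated. We also construct all the boundary layer profiles and obtain the same rate for the density.

## 1. The result

Let $\Omega=\mathbb T\times\mathbb R_+$ and $\mu,\kappa>0$. For $X=(\rho,\mathbf u,\mathbf H)$, with $\mathbf u=(u,v)$ and $\mathbf H=(h,g)$, consider

$$
\mathcal N_\varepsilon(X,p):=\begin{pmatrix}\rho_t+\mathbf u\cdot\nabla\rho\\ \rho(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u)-\mathbf H\cdot\nabla\mathbf H+\nabla p-\mu\varepsilon\Delta\mathbf u\\ \mathbf H_t+\mathbf u\cdot\nabla\mathbf H-\mathbf H\cdot\nabla\mathbf u-\kappa\varepsilon\Delta\mathbf H\end{pmatrix}=0,\qquad \operatorname{div}\mathbf u=\operatorname{div}\mathbf H=0, \tag{1}
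$$

$$
u=v=h_y=g=0\quad\text{on the wall } y=0. \tag{2}
$$

Of a *smooth* solution we require only $(\rho-1,\mathbf u,\mathbf H)\in C_tH^2\cap C^1_tL^2$. We write $\delta=\sqrt\varepsilon$ and $z=y/\delta$. A bar denotes the trace on the wall, and $L^2_\sigma$ is the space of divergence-free $L^2$ fields tangent to the wall.

The initial data do not depend on $\varepsilon$ and satisfy the following.

**(H1)** $(\rho_0-1,\mathbf u_0,\mathbf H_0)\in H^m$ with $m\ge72$, the fields $\mathbf u_0,\mathbf H_0$ are divergence free, $\inf\rho_0>0$, and $h_0(x,0)\ge\sigma>0$.

**(H2)** *Compatibility.* Compute $\partial_t^iX|_{t=0}$ recursively from (1), the pressure being determined by $\partial_t^i\mathbf u\in L^2_\sigma$. The results are polynomials in $\varepsilon$. For $i\le30$ they satisfy (2) for all small $\varepsilon\ge0$. Equivalently, all their coefficients satisfy (2).

These are the hypotheses of [1], which asks for compatibility up to order 36. We have spelled out the compatibility conditions as in [3].

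As in [1], let $(X^0,p^0)$ be a solution of the ideal problem ($\varepsilon=0$, $\bar v^0=\bar g^0=0$) with these data and $(\rho^0-1,\mathbf u^0,\mathbf H^0)\in C([0,T_0];H^m)$. For its local existence see [6]. By the equations, each time derivative of $X^0$ costs one space derivative.

Put $\bar Y=(\bar\rho^0,\bar u^0,\bar h^0)$. For $Y=(\rho,u,h)(t,x,z)$, set $v=-\int_0^zu_x$ and $g=-\int_0^zh_x$. The boundary layer problem is

$$
\mathcal P(Y):=\begin{pmatrix}\rho_t+u\rho_x+v\rho_z\\ \rho(u_t+uu_x+vu_z)-hh_x-gh_z-\mu u_{zz}+\overline{p^0_x}\\ h_t+uh_x+vh_z-hu_x-gu_z-\kappa h_{zz}\end{pmatrix}=0,\qquad (u,h_z)|_{z=0}=0, \tag{3}
$$

with $Y=\bar Y$ at $t=0$ and at $z=\infty$. For a solution $Y^p$, put $(\rho_b,u_b,h_b)=Y^p-\bar Y$ and $(v_b,g_b)=\int_z^\infty\partial_x(u_b,h_b)$.

**Theorem 1.** *Assume (H1) and (H2). There are $T_*>0$ and $C$, independent of $\varepsilon$, with the following properties. Problem (3) has a solution $Y^p$ on $[0,T_*]$, described in Lemma 5. For $0<\varepsilon\le1$, every smooth solution of (1)–(2) with the given data satisfies, for $t\le T_*$,*

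$$
\big\|(\mathbf u^\varepsilon,\mathbf H^\varepsilon)-(\mathbf u^0,\mathbf H^0)-(u_b,\sqrt\varepsilon v_b,h_b,\sqrt\varepsilon g_b)(t,x,y/\sqrt\varepsilon)\big\|_{L^\infty}\le C\sqrt\varepsilon, \tag{4}
$$

$$
\big\|\rho^\varepsilon-\rho^0-\rho_b(t,x,y/\sqrt\varepsilon)\big\|_{L^\infty}\le C\sqrt\varepsilon. \tag{5}
$$

### Previous work

For constant density, Liu, Xie and Yang solved (3) in [2] and justified the expansion with rate $\varepsilon^{3/8-}$ in [3]. Gao, Huang and Yao [4] solved (3) for densities close to a constant outer density.

Estimate (4) is Theorem 1.1 of Li and Xie [1], and I know of no other proof. They couple energy estimates for the error, its first and second tangential derivatives, its conormal derivative, and the first derivatives of the density error. Closing these requires pressure estimates, pointwise bounds on derivatives of $\rho^\varepsilon$, and normal derivatives up to order three. They omit (5) because their method would need further estimates.

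### What is new

The main point is Proposition 2, which replaces that whole hierarchy (Sections 3–4 and Appendices A and C of [1]). Below the length scale $\varepsilon$, diffusion dominates transport. Passing from $L^2$ to $L^\infty$ at that scale costs $\varepsilon^{-1}$. An $L^2$ error $\varepsilon^{3/2}$ therefore gives an $L^\infty$ error $\varepsilon^{1/2}$, which is exactly what is needed to close the $L^2$ estimate.

Section 4 replaces the explicit profile equations and remainders of [1] by one induction. Section 3 proves the existence of the profiles, which [1] quotes or states by analogy. No result of [1]–[4] is assumed.

We borrow several ideas. The good unknowns of Section 2 and their symmetrizer are a rearrangement of those in [3], extended to the density in [4, 1]. The magnetic flux coordinate comes from [2]; see also [5]. Treating the ideal pressure as a term of order zero and constructing correctors inductively are classical; see [9] and [8].

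### Tools

We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\nabla^\perp=(\partial_y,-\partial_x)$. For divergence-free fields,

$$
\mathbf u\cdot\nabla\mathbf H-\mathbf H\cdot\nabla\mathbf u=\nabla^\perp(vh-ug). \tag{6}
$$

We use Hardy's inequality $\|y^{-1}\int_0^yf\|\le2\|f\|$, Agmon's inequality $\|f\|_\infty^2\lesssim\|f\|\|f\|_{H^2}$, and the standard linear theory of the Neumann, Stokes, heat and symmetric hyperbolic equations.

We also use maximal regularity in Hilbert spaces [7]. If $\Lambda\ge0$ is self-adjoint, $1<p<\infty$ and $Z(0)=0$, then

$$
\|Z'\|_{L^p(0,t)}+\|\Lambda Z\|_{L^p(0,t)}\le C_p\|Z'+\Lambda Z\|_{L^p(0,t)}. \tag{7}
$$

The constant depends only on $p$, since (7) is Mikhlin's theorem for the multiplier $i\tau(i\tau+\Lambda)^{-1}$.

## 2. Stability

**Proposition 2.** *Assume (H1). Let $0<\delta\le1$ and $d=\min(1,y+\delta)$. Let $(X^a,p^a)$ be smooth on $[0,T_0]$, with divergence-free vector fields, the boundary conditions (2), and the given initial data. Put $f=\mathcal N_\varepsilon(X^a,p^a)$ and assume*

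$$
|\partial_{t,x}^\alpha\partial_y^jX^a|\le Kd^{-j}\quad(|\alpha|+j\le2),\qquad \sup_t\|f\|_{L^2\cap L^\infty}\le\eta\le K\delta^3. \tag{8}
$$

*There are $T_*>0$ and $C$, depending only on $K,T_0,\mu,\kappa$ and the data, such that for every smooth solution $X$ of (1)–(2) with these data, the error $(r,w,b)=X-X^a$ satisfies*

$$
\|(r,w,b)\|\le C\eta,\qquad \|(w,b)\|_\infty\le C\delta^{-2}\eta,\qquad \|r\|_\infty\le C\delta^{-3}\eta\qquad(t\le T_*).
$$

*Proof.* Put $V=(w,b)$, $N=\|(r,w,b)\|$ and $q=p-p^a$. Let $T\le1$ be small, independently of $\delta$, and make the bootstrap assumption

$$
\|V\|_\infty\le\delta\quad\text{on }[0,T]. \tag{9}
$$

Let $D=\partial_t+\mathbf u\cdot\nabla$ and $M=\mathbf H\cdot\nabla$, formed with the exact solution. The components $v^a,g^a$ vanish on the wall, and $(v^a_y,g^a_y)=-(u^a_x,h^a_x)$. Hence

$$
|u|+|h|\lesssim1,\qquad |v^a|+|g^a|+|v|+|g|\lesssim d. \tag{10}
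$$

In particular, $DX^a$ and $MX^a$ are bounded. The error equations are

$$
\begin{aligned}
Dr+w\cdot\nabla\rho^a&=-f_\rho,\\
\rho^a(Dw+w\cdot\nabla\mathbf u^a)-(Mb+b\cdot\nabla\mathbf H^a)+\nabla q-\mu\varepsilon\Delta w&=-f_{\mathbf u}-rD\mathbf u^a-rDw,\\
(Db+w\cdot\nabla\mathbf H^a)-(Mw+b\cdot\nabla\mathbf u^a)-\kappa\varepsilon\Delta b&=-f_{\mathbf H}.
\end{aligned} \tag{11}
$$

The first equation gives

$$
\|r(t)\|_\infty\lesssim\int_0^t(\delta^{-1}\|w\|_\infty+\eta)\lesssim T. \tag{12}
$$

By (8), $X^a$ stays within $KT$ of its initial value. Thus $\rho^a$ is bounded below and $|\rho-\rho_0|\lesssim T$.

**Step 1: removing the large coefficients.** Take a cutoff $0\le\chi(y)\le1$, equal to $1$ on $[0,y_0]$ and supported in $[0,2y_0]\subset[0,1]$. Set

$$
\hat\rho=\chi\rho^a,\qquad \hat u=\chi u^a,\qquad \hat h=\chi h^a+(1-\chi)\sigma,\qquad \lambda=\hat u/\hat h.
$$

On the support of $\chi$ we have $|u^a|\le C(y_0+T)$ and $h^a\ge\sigma-C(y_0+T)$. We can therefore fix $y_0$ so that, for small $T$,

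$$
\hat h\ge\sigma/2,\qquad (\mu+\kappa\rho^a)^2\lambda^2\le\mu\kappa,\qquad\text{and hence}\quad\rho^a\lambda^2\le\tfrac14. \tag{13}
$$

Let $\psi=\int_0^yb_1$, so that $b=\nabla^\perp\psi$, and let $\xi=\psi/\hat h$. Integrate the equation for $b_1$ from the wall, using (6) and (2). Together with $b\cdot\nabla\psi=0$, this gives

$$
D\psi=-h^aw_2+g^aw_1+\kappa\varepsilon\Delta\psi-\int_0^yf_h,\qquad M\psi=-h^ab_2+g^ab_1. \tag{14}
$$

Write $F\equiv G$ when
$$\|F-G\|\lesssim R:=N+\delta\|\nabla V\|+\eta.$$
Let $c$ be any component of $\nabla\hat\rho$, $\nabla\hat u$ or $\nabla\hat h$, and put $c'=c/\hat h$. These functions are supported in $y\le1$, so (8) and (10) give
$$|c'|+|Dc'|+|Mc'|+\delta|\nabla c'|\lesssim(y+\delta)^{-1}.$$
Moreover, $c'g^a$ is bounded by (10), and $c'h^a-c$ is bounded because it vanishes for $y\le y_0$. Since $c\xi=c'\psi$, Hardy's inequality and (14) yield

$$
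\|c\xi\|+\delta\|\nabla(c\xi)\|\lesssim\|b\|,\qquad D(c\xi)\equiv-cw_2,\qquad M(c\xi)\equiv-cb_2. \tag{15}
$$

Define
$$\tilde r=r-\xi\,\partial_y\hat\rho,\qquad \tilde w=w-\xi\nabla^\perp\hat u,\qquad \tilde b=b-\xi\nabla^\perp\hat h=\hat h\nabla^\perp\xi.$$
Hardy's inequality gives $\|\xi/y\|\lesssim\|\tilde b\|$. With (15), this shows that $\|(\tilde r,\tilde w,\tilde b)\|$ is comparable to $N$.

Up to bounded functions, $\partial_y\rho^a$, $\partial_y\mathbf u^a$, $\partial_y\mathbf H^a$ equal $\partial_y\hat\rho$, $\nabla^\perp\hat u$, $\nabla^\perp\hat h$. By (15), the four parentheses in (11) are therefore equivalent, in order, to $D\tilde w$, $M\tilde b$, $D\tilde b$, $M\tilde w$. The density is treated in the same way, and we obtain

$$
D\tilde r\equiv0,\qquad \rho^aD\tilde w-M\tilde b+\nabla q-\mu\varepsilon\Delta w\equiv-rDw,\qquad D\tilde b-M\tilde w-\kappa\varepsilon\Delta b\equiv0. \tag{16}
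$$

**Step 2: a fixed parabolic operator.** Give $\mathcal H=L^2_\sigma\times L^2(\Omega)^2$ the squared norm $\int(\rho_0|w|^2+|b|^2)$. Let $A\ge0$ be the self-adjoint operator associated with the form $\mu\|\nabla w\|^2+\kappa\|\nabla b\|^2$, defined on the $H^1$ pairs with $w=0$ and $b_2=0$ on the wall. Its natural boundary condition is $\partial_yb_1=0$. It depends on neither $t$ nor $\varepsilon$, and regularity for the Stokes and Laplace equations gives

$$
\|V\|_{H^2}\lesssim\|AV\|+\|V\|. \tag{17}
$$

In (11), write $(\rho^a+r)w_t=\rho_0w_t+(\rho-\rho_0)w_t$. Divide the momentum equation by $\rho_0$ and project onto $\mathcal H$, which removes the pressure. This gives

$$
V'+\varepsilon AV=G,\qquad \|G\|\lesssim T\|V'\|+\|\nabla V\|+\delta^{-1}N+\eta. \tag{18}
$$

For small $T$, (7) with $p=2$ absorbs the first term. Hence

$$
\int_0^t\delta^2\|V'\|^2\lesssim\int_0^tR^2. \tag{19}
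$$

**Step 3: the energy estimate.** Multiply the three equations (16) by
$$\tilde r,\qquad W=\tilde w-\lambda\tilde b=w-\nabla^\perp(\hat u\xi),\qquad B=\tilde b-\lambda\rho^a\tilde w,$$
add, and integrate over $\Omega$.

*Pressure.* The field $W$ is divergence free and vanishes on the wall, so $\nabla q$ drops out.

*First-order terms.* Put
$$e=\tfrac12\big(\tilde r^2+\rho^a|\tilde w|^2+|\tilde b|^2\big)-\lambda\rho^a\tilde w\cdot\tilde b,\qquad e_1=\tilde w\cdot\tilde b-\tfrac\lambda2\big(\rho^a|\tilde w|^2+|\tilde b|^2\big).$$
The $D$ and $M$ derivatives of $\lambda$ and $\rho^a$ are bounded. So the first-order terms add up to $De-Me_1+O(|\tilde w|^2+|\tilde b|^2)$. Their integral is $E'+O(N^2)$, where $E=\int e$ is comparable to $N^2$ by (13).

*Diffusion.* On the wall, $W=0$, $B_2=0$ and $\partial_yb_1=0$, so there are no boundary terms. By (15), $\nabla W$ and $\nabla B$ equal $\nabla w-\lambda\nabla b$ and $\nabla b-\lambda\rho^a\nabla w$, up to $O(N/\delta)$ in $L^2$. The contribution is thus
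$$\varepsilon\int\Big(\mu|\nabla w|^2+\kappa|\nabla b|^2-(\mu+\kappa\rho^a)\lambda\,\nabla w:\nabla b\Big)+O(N\delta\|\nabla V\|).$$
By (13), the integrand is at least $\frac12(\mu|\nabla w|^2+\kappa|\nabla b|^2)$.

*The term $rDw$.* Since $|\xi|\lesssim y\|b\|_\infty$, (9) gives $\|W\|_\infty\lesssim\delta$. So this term contributes at most $CN\delta(\|V'\|+\|\nabla V\|)$.

Altogether, for some $c_0>0$,
$$E'+c_0\varepsilon\|\nabla V\|^2\le CN(R+\delta\|V'\|).$$
Integrate in time and use (19) and Young's inequality. This gives $E(t)\lesssim\int_0^t(E+\eta^2)$, and hence

$$
N\lesssim\sqrt T\,\eta\quad\text{on }[0,T]. \tag{20}
$$

**Step 4: from $L^2$ to $L^\infty$.** Fix $t_0\le T$. On $[0,t_0]$ put
$$\theta(t)=e^{(t-t_0)/\varepsilon},\qquad Z=\theta V,\qquad \Lambda=\varepsilon A+\varepsilon^{-1}.$$
Then $Z'+\Lambda Z=G_1:=\theta G+2\varepsilon^{-1}Z$. By (18) and (20),
$$\|G_1\|\lesssim T\|Z'\|+\|\nabla Z\|+\varepsilon^{-1}\theta\sqrt T\,\eta+\eta.$$
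Also $\|\nabla Z\|^2\lesssim\|\Lambda Z\|\cdot\varepsilon^{-1}\|Z\|$. Young's inequality and (7) with $p=4$ therefore absorb the first two terms, at the cost of a multiple of the third. Since $\|\theta\|_{L^4}\le\varepsilon^{1/4}$, we get
$$\|G_1\|_{L^4(0,t_0;\mathcal H)}\lesssim T^{1/4}\varepsilon^{-3/4}\eta.$$

The spectral theorem, (17) and Agmon's inequality give
$$\|e^{-s\Lambda}\|_{\mathcal H\to L^\infty}\lesssim e^{-s/\varepsilon}(\varepsilon s)^{-1/2}\qquad(0<s\le1).$$
The right side has norm $O(\varepsilon^{-1/4})$ in $L^{4/3}(ds)$. By Duhamel's formula and Hölder's inequality,
$$\|V(t_0)\|_\infty=\|Z(t_0)\|_\infty\le CT^{1/4}\varepsilon^{-1}\eta\le CKT^{1/4}\delta.$$

For small $T$ this is at most $\delta/2$. As $V(0)=0$, continuity shows that (9) holds on an interval $[0,T_*]$ independent of $\delta$. The three claims follow from (20), the last display, and (12). ∎

## 3. Solving the profile equations

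Nothing in this section depends on $\varepsilon$. The time $T$ may be decreased finitely many times.

Let $\mathcal O^k=H^k((0,T)\times\Omega)$. Let $Q=(-\infty,T)\times\Omega$, with Sobolev norms $\|\cdot\|_k$, and let $H^k_+$ consist of the functions in $H^k(Q)$ that vanish for $t<0$. Sobolev constants on $Q$ do not depend on $T$. Layer profiles will lie in
$$\mathcal L^k=\bigcup_{\gamma>0}e^{-\gamma z}H^k_+ .$$
For $k\ge2$ these spaces are algebras contained in $C_b^{k-2}$. The space $\mathcal L^k$ is preserved by multiplication by $z$ and by $\int_z^\infty$.

**Lemma 3.** *Let $\mathcal N_0'$ be the linearization of $\mathcal N_0$ at $(X^0,p^0)$. Let $3\le k\le30$ and $F\in\mathcal O^k$, with $F_{\mathbf H}(t)\in L^2_\sigma$. Then $\mathcal N_0'(X,p)=F$ has a solution with $X\in\mathcal O^k$, $\nabla p\in\mathcal O^{k-1}$, $X|_{t=0}=0$ and $\mathbf u(t),\mathbf H(t)\in L^2_\sigma$.*

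*Proof.* Divide the momentum equation and its source by $\rho^0$, so that the system reads
$$X_t+SX+(0,\nabla p/\rho^0,0)=F.$$
The operator $\partial_t+S$ is symmetric hyperbolic for the scalar product with weights $(1,\rho^0,1)$. In space it differentiates only along $\mathbf u^0$ and $\mathbf H^0$, which are tangent to the wall. It is therefore well posed in $H^k(\Omega)$ without boundary conditions: extend across the wall, solve, and restrict.

Let $\Pi(t)$ be the orthogonal projection onto $L^2\times L^2_\sigma\times L^2_\sigma$ for this scalar product, and let $\Pi^\perp=1-\Pi$. By regularity for the Neumann problem,
$$\|\Pi^\perp X\|_{H^k}\lesssim\|(\operatorname{div}\mathbf u,\operatorname{div}\mathbf H)\|_{H^{k-1}}+\|(\bar v,\bar g)\|_{H^{k-1/2}}+\|X\|.$$
If $X=\Pi X$, the divergences of the vector components of $SX$ contain at most first derivatives of $X$, and their normal traces contain none. So $\Pi^\perp S\Pi$ is bounded on $H^k$, and Picard iteration solves
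$$X_t+SX=\Pi^\perp S\Pi X+\Pi F,\qquad X(0)=0,$$
in $C_tH^k$.

Put $Z=\Pi^\perp X$. Then $Z_t+SZ=\Pi F-\Pi S\Pi X-(\Pi X)_t$ lies in the fixed range of $\Pi$, so it is orthogonal to $Z$. The energy estimate gives $Z=0$.

Thus $X_t+SX-F=\Pi^\perp(SX-F)$. The magnetic component of the right side vanishes by (6), and its velocity component defines $-\nabla p/\rho^0$. Time regularity follows from $X_t=\Pi(F-SX)$. ∎

For the layer we need a linear system in variables $(t,x,s)\in Q$, with unknown $Z=(\varrho,V)$ and $V=(V_1,V_2)$:

$$
\begin{pmatrix}\varrho_t+c_1\varrho_x+c_2\varrho_s\\ A_0V_t+A_1V_x-\operatorname{diag}(\mu,\kappa)V_{ss}\end{pmatrix}=\ell(Z,V_s)+F,\qquad (V_1,\partial_sV_2)|_{s=0}=0. \tag{21}
$$

Here $\ell$ is linear, $c_2|_{s=0}=0$, $A_1$ is symmetric, and $A_0\ge1/K$ is diagonal. All coefficients have norm at most $K$ in $C_b^k(Q)+H^k(Q)$. Put $[Z]_k=\|Z\|_k+\|V_s\|_k$.

**Lemma 4.** *Let $k\ge3$ and $\omega=\cosh\gamma s$ with $0\le\gamma\le1$. If $T\le T(K,k)$ and $\omega F\in H^k_+$, then (21) has a unique solution vanishing for $t<0$ with $[\omega Z]_k<\infty$, and*
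$$[\omega Z]_k\le C(K,k)\sqrt T\,\|\omega F\|_k.$$

*Proof.* Conjugation by $\omega$ changes only $\ell$. Since $\|\ell(Z,V_s)\|_k\lesssim[Z]_k$, the term $\ell$ can be restored by a Neumann series. So take $\omega=1$ and $\ell=0$.

For $k\ge3$, commuting at most $k$ derivatives with the first-order terms produces errors $O(\|Z\|_k)$ in $L^2(Q)$. Apply the energy estimate to all derivatives of $\varrho$ and to the $(t,x)$-derivatives of $V$. No boundary terms occur, and
$$\Theta:=\|\varrho\|_k+\sum_{|\alpha|\le k}\|\partial^\alpha_{t,x}(V,V_s)\|_0\lesssim\sqrt T\,(\|F\|_k+\|Z\|_k).$$
The equation gives $\|V_{ss}\|_{k-1}\lesssim\|V\|_k+\|F\|_{k-1}$, and clearly $\|V\|_k\lesssim\Theta+\|V_s\|_{k-1}$. Since $\|f\|_{k-1}\lesssim T\|f\|_k$ on $H^k_+$, we get
$$[Z]_k\lesssim\Theta+\|V_s\|_{k-1}+\|F\|_{k-1}\lesssim\sqrt T\,(\|F\|_k+[Z]_k).$$
This proves the estimate for small $T$. Uniqueness follows from the $L^2$ energy estimate.

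For existence, smooth the coefficients and the source, and replace $A_1\partial_x$ by $JA_1\partial_xJ$, where $J$ is a Fourier truncation in $x$. The system then consists of a transport equation and two scalar heat equations in $(t,s)$, with parameter $x$, coupled by a bounded operator. It has a smooth solution. The estimate is uniform in these approximations, so we pass to a weak limit. ∎

**Lemma 5.** *For small $T$ the following hold.*

*(a) Problem (3) has a solution with $Y^p-\bar Y\in\mathcal L^{26}$ and with $\rho^p,h^p$ bounded below by positive constants. It is unique among solutions with such lower bounds for which $Y-\bar Y$ and its derivatives of order at most two decay rapidly in $z$.*

*(b) Let $\mathcal P'$ be the linearization of $\mathcal P$ at $Y^p$. For $5\le k\le25$ and $F\in\mathcal L^k$, the equation $\mathcal P'\dot Y=F$ has a solution $\dot Y\in\mathcal L^k$ with $\dot u=\dot h_z=0$ at $z=0$.*

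*Proof.* Consider any $Y=(\rho,u,h)$ with $h$ between positive constants and $h_z|_{z=0}=0$. Use $s=\Psi:=\int_0^zh$ as the normal coordinate, and write $Y=Y^\flat\circ\Psi$. We have
$$(\partial_t+u\partial_x+v\partial_z)\Psi=\kappa h_z+\int_0^z\mathcal P_3(Y),\qquad (h\partial_x+g\partial_z)\Psi=0,\qquad \Psi_z=h.$$
The chain rule therefore gives the identity

$$
\mathcal T_Y\mathcal P(Y)=\mathcal F(Y^\flat)\circ\Psi,\qquad \mathcal T_YF:=F-\frac{(\rho_z,\rho u_z,h_z)}{h}\int_0^zF_3, \tag{22}
$$

where
$$\mathcal F(\rho,u,h)=\begin{pmatrix}\rho_t+u\rho_x+\kappa hh_s\rho_s\\ \rho(u_t+uu_x)-hh_x-\mu h^2u_{ss}+(\kappa\rho-\mu)hh_su_s+\overline{p^0_x}\\ h_t+uh_x-hu_x-\kappa h^2h_{ss}\end{pmatrix}.$$
The map $\mathcal T_Y$ is injective, because its third component is $h\,\partial_z(h^{-1}\int_0^zF_3)$.

(a) The ideal equations on the wall say that $\mathcal F(\bar Y)=0$. By (H2), the extension of $\bar u^0$ by zero to $t<0$ is $C^{30}$. Extend $\bar\rho^0$ and $\bar h^0$ as $C_b^{30}$ functions with positive lower bounds. We seek
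$$Y^\flat=\bar Y-(0,\bar u^0e^{-2s},0)+Z.$$
Divide the last two components of $\mathcal F(Y^\flat)-\mathcal F(\bar Y)=0$ by $h^2$. The result is (21) with $\ell=0$ and
$$(c_1,c_2)=(u,\kappa hh_s),\qquad A_0=\frac1{h^2}\begin{pmatrix}\rho&0\\0&1\end{pmatrix},\qquad A_1=\frac1{h^2}\begin{pmatrix}\rho u&-h\\-h&u\end{pmatrix}.$$
The source is a polynomial in $Z$, $V_s$, $1/h$ and known functions. Each of its terms contains a factor from $Z$, $V_s$, or $\bar u^0e^{-2s}$ and its derivatives.

Let $\omega=\cosh s$. Evaluate the coefficients and the source at an element of
$$\{Z\in H^{28}_+:\ [\omega Z]_{28}\le1,\ (V_1,\partial_sV_2)|_{s=0}=0\},$$
and solve (21). On this set $|Z|\lesssim T$, so $\rho$ and $h$ stay bounded below, and $\|\omega F\|_{28}\lesssim1$. By Lemma 4, the solution map preserves the set for small $T$. By the same lemma with $k=27$, it is Lipschitz for $[\omega\,\cdot\,]_{27}$ with constant $C\sqrt T$. The set is complete for that norm, so there is a fixed point.

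Return to $z=\int_0^s ds'/h^\flat$. The variables $s$ and $z$ are comparable. The change of variables and its inverse are $C^{26}$, with derivatives of polynomial growth. They therefore preserve $\mathcal L^k$ for $k\le26$, and (22) gives $\mathcal P(Y^p)=0$.

For two solutions, the difference of the functions $Y^\flat$ solves a system (21) with $F=0$, Lipschitz $c_i,A_i$ and bounded $\ell$. It vanishes by the $L^2$ energy estimate.

(b) After the same division by $h^2$, the linearization $\mathcal F'$ at $(Y^p)^\flat$ has the form (21). Also $\mathcal T_{Y^p}F\in\mathcal L^k$. Lemma 4 gives $Z\in\mathcal L^k$ with $(\mathcal F'Z)\circ\Psi=\mathcal T_{Y^p}F$. Put
$$(\tilde\rho,\tilde u,\tilde h)=Z\circ\Psi,\qquad \xi=\int_0^z\tilde h/h^p,\qquad \dot Y=Z\circ\Psi+\xi\,Y^p_z\in\mathcal L^k.$$
Then $\dot u=\dot h_z=0$ at $z=0$, and $\int_0^z\dot h=h^p\xi$. By the chain rule, the derivative of $(Y^p+\tau\dot Y)^\flat$ at $\tau=0$ is $Z$. Differentiating (22) in $\tau$ and using $\mathcal P(Y^p)=0$ gives $\mathcal T_{Y^p}\mathcal P'\dot Y=\mathcal T_{Y^p}F$. Injectivity finishes the proof. ∎

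## 4. The approximate solution and the proof of Theorem 1

### The ansatz

Fix a compactly supported cutoff $\chi(y)$ equal to $1$ near $0$. For $f\in\mathcal L^k$, define the divergence-free field
$$\mathcal Ef=\Big(f,\ \delta\int_z^\infty f_x\Big)+\delta\nabla^\perp\Big(\chi(y)\int_0^\infty f\,dz\Big).$$
Near the wall it equals $(f,-\delta\int_0^zf_x)$. For a triple, put $\mathcal E(\rho,u,h)=(\rho,\mathcal Eu,\mathcal Eh)$. We take

$$
X^a=\sum_{j=0}^3\delta^j\big(X^j+\mathcal E(Y^j+B^j)\big),\qquad p^a=\sum_{j=0}^3\delta^j(p^j+\delta q^j),\qquad B^j=\big(0,-\bar u^j,\delta\,\overline{h^j_y}\big)e^{-z}. \tag{23}
$$

Here $X^j,p^j$ are functions of $(t,x,y)$, with $\mathbf u^j,\mathbf H^j\in L^2_\sigma$. The functions $Y^j,q^j$ are layer profiles, and $Y^j$ satisfies $u=h_z=0$ at $z=0$. With these conventions, every summand satisfies the divergence conditions and (2) exactly.

Each component of (23) is an outer part, depending on $(t,x,y)$, plus a layer part, depending on $(t,x,z)$. Both are polynomials in $\delta$. Write
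$$\mathcal N_\varepsilon(X^a,p^a)=F+G,$$
where $F=\sum\delta^jF^j$ is the residual of the outer part alone. Regard $G$ as a function of $(\delta,t,x,z)$ by setting $y=\delta z$.

Every term of $G$ contains a layer factor. A negative power of $\delta$ occurs only in $\delta^{-1}v^0\partial_z$ and $\delta^{-1}g^0\partial_z$. It is harmless, since
$$\delta^{-1}v^j(t,x,\delta z)=z\int_0^1v^j_y(t,x,\tau\delta z)\,d\tau,$$
and likewise for $g^j$. Taylor's formula in $\delta$ thus gives

$$
G=\sum_{j=0}^3\delta^jG^j(t,x,z)+O(\delta^4e^{-\gamma z}) \tag{24}
$$

for some $\gamma>0$, provided the coefficients in (23), other than the $p^j$, have ten Sobolev derivatives. Moreover, $F^j$ and $G^j$ involve only the summands of index at most $j$.

We choose the summands inductively so that $F^j=G^j=0$. The coefficients of the $j$th summand will lie in $\mathcal O^{k_j}$ or $\mathcal L^{k_j}$, where $k_j=25-5j\ge10$. In this regularity statement we omit $p^j$ and replace $\rho^0$ by $\rho^0-1$.

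### The leading order

Take the ideal solution $(X^0,p^0)$, together with
$$Y^0=Y^p-\bar Y+(0,\bar u^0e^{-z},0),\qquad q^0=0.$$
By (H2) and Lemma 5, $B^0$ and $Y^0$ lie in $\mathcal L^{26}$, and $\mathcal E$ loses one derivative. Clearly $F^0=0$. At fixed $z$,
$$(\rho^a,u^a,h^a)=Y^p+O(\delta),\qquad \delta^{-1}(v^a,g^a)=-\int_0^z\partial_x(u^p,h^p)+O(\delta).$$
Hence $(G^0_\rho,G^0_u,G^0_h)=\mathcal P(Y^p)=0$. The normal components $G_v,G_g$ are $O(\delta)$, so $G^0=0$.

### The inductive step

Let $1\le j\le3$ and $k=k_{j-1}$. Begin with the summands of index at least $j$ set to zero.

*(i) The outer corrector.* By (6), the magnetic parts of $F$ and $G$ are divergence free. So $\partial_zG^j_g=-\partial_xG^{j-1}_h=0$, and decay gives $G^j_g=0$. This remains true whatever the $j$th summand is.

The last component of the residual is
$$g^a_t-\partial_x(v^ah^a-u^ag^a)-\kappa\varepsilon(g^a_{xx}-h^a_{xy}),$$
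which vanishes on the wall by (2). Hence $F^j_g$ vanishes there, and $F^j_{\mathbf H}\in L^2_\sigma$. Since $F^j\in\mathcal O^{k-2}$, Lemma 3 gives $X^j\in\mathcal O^{k-2}$ and $p^j$ with $\mathcal N_0'(X^j,p^j)=-F^j$. Inserting them cancels $F^j$.

*(ii) Its traces at $t=0$.* All terms produced by $\mathcal E$ in the earlier summands vanish at $t=0$, together with their time derivatives of order less than $k$. Since $F^0=\dots=F^j=0$, the derivatives
$$\partial_t^i\sum_{l\le j}\delta^lX^l\Big|_{t=0}\qquad(i\le k-4)$$
obey the recursion in (H2) modulo $\delta^{j+1}$. By induction on $i$, they agree modulo $\delta^{j+1}$ with the polynomials in (H2), whose coefficients satisfy (2).

Consequently $\bar u^j\in H^{k-3}$ and $\overline{h^j_y}\in H^{k-4}$ keep their regularity when extended by zero to $t<0$. Thus $B^j\in\mathcal L^{k-4}$.

*(iii) The layer corrector.* With $X^j$ and $B^j$ inserted, we claim that $G^j\in\mathcal L^{k-4}$. It is a sum of products, each containing a layer factor. Apart from powers of $z$, the factors are of three kinds:

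- Earlier layer coefficients with at most two derivatives. These lie in $\mathcal L^{k-2}$.
- Wall traces of outer coefficients from a summand $i<j$, with at most $j-i+1$ derivatives. These lie in $H^{k_i-(j-i)-2}\subset H^{k-3}$.
- Wall traces of $X^j$ and its first derivatives, which lie in $H^{k-4}$, and the corresponding terms from $\bar u^je^{-z}$, which lie in $\mathcal L^{k-4}$.

Inserting $Y^j$ and $q^j$ does not change $F^j$. By the formula for $\mathcal E$ near the wall, $Y^j$ changes $(G^j_\rho,G^j_u,G^j_h)$ by exactly $\mathcal P'Y^j$. Lemma 5(b) provides $Y^j\in\mathcal L^{k-4}$ that cancels these three components.

Finally, $q^j$ changes $G^j_v$ by $\partial_zq^j$ and leaves the other components of $G^j$ unchanged. We take $q^j=\int_z^\infty G^j_v$. Now $F^j=G^j=0$, and the new summand has regularity $k-5=k_j$. This completes the induction.

### Conclusion

The function $X^a$ has the given initial data, because $X^j$ for $j\ge1$ and all the layer profiles vanish at $t=0$. Its coefficients have bounded derivatives up to order two, exponentially decaying for the layer part. Since $\delta^{-j}e^{-\gamma y/\delta}\lesssim(y+\delta)^{-j}$, the first condition in (8) holds with $K$ independent of $\delta$.

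By (24) and $F^j=G^j=0$ for $j\le3$, the residual is $O(\delta^4)$ in $L^2\cap L^\infty$, uniformly in time. Proposition 2 gives, on an interval $[0,T_*]$ independent of $\varepsilon$,
$$\|(\mathbf u^\varepsilon,\mathbf H^\varepsilon)-(\mathbf u^a,\mathbf H^a)\|_\infty\lesssim\delta^2,\qquad \|\rho^\varepsilon-\rho^a\|_\infty\lesssim\delta.$$
By (23), $X^a=X^0+(\rho_b,u_b,\delta v_b,h_b,\delta g_b)+O(\delta)$ in $L^\infty$. This proves (4) and (5). ∎

**Remark.** The step $j=3$ serves only for the density estimate (5). Stopping at $j=2$, the order used in [1], gives $\eta\lesssim\delta^3$, and Proposition 2 already yields (4).

## References

1. S. Li, F. Xie, *Prandtl boundary layer expansion with strong boundary layers for inhomogeneous incompressible magnetohydrodynamics equations in Sobolev framework*, arXiv:2306.14387.
2. C.-J. Liu, F. Xie, T. Yang, *MHD boundary layers theory in Sobolev spaces without monotonicity I: Well-posedness theory*, Comm. Pure Appl. Math. 72 (2019), 63–121.
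3. C.-J. Liu, F. Xie, T. Yang, *Justification of Prandtl ansatz for MHD boundary layer*, SIAM J. Math. Anal. 51 (2019), 2748–2791.
4. J. Gao, D. Huang, Z. Yao, *Boundary layer problems for the two-dimensional inhomogeneous incompressible magnetohydrodynamics equations*, arXiv:1810.11258.
5. Y. Huang, C.-J. Liu, T. Yang, *Local-in-time well-posedness for compressible MHD boundary layer*, arXiv:1803.06681.
6. P. Secchi, *On the equations of ideal incompressible magneto-hydrodynamics*, Rend. Sem. Mat. Univ. Padova 90 (1993), 103–119.
7. L. de Simon, *Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine*, Rend. Sem. Mat. Univ. Padova 34 (1964), 205–223.
8. E. Grenier, O. Guès, *Boundary layers for viscous perturbations of noncharacteristic quasilinear hyperbolic problems*, J. Differential Equations 143 (1998), 110–146.
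9. R. Temam, *On the Euler equations of incompressible perfect fluids*, J. Funct. Anal. 20 (1975), 32–43.
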